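\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{Rational Independence of Staggered Quasienergy Ladders and Universal Non-Poisson Level Statistics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level statistics of the kicked particle at quantum resonance, $\hbar/(2\pi)=l/q$, is determined rigorously for generic quasimomentum $\beta$, with no smallness assumption on the kicks. For almost every $\beta$, the relative offsets of the $q$ quasienergy ladders are shown to obey no rational relation, either among themselves or with $\beta$. As a consequence, the local level statistics, averaged over any interval of $\beta$, converge to a law that depends only on $q$. This law has no level repulsion but is not Poisson: the probability of a spacing larger than $s$ decays as $s^{-2}$, with an explicit coefficient. The results hold at every nonzero kick strength for trigonometric polynomials containing the first harmonic, including the standard cosine potential. For analytic potentials containing that harmonic, they hold at all but finitely many kick strengths.
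\end{abstract}
\maketitle

Quantum spectra are commonly classified by their level statistics. One expects Poisson statistics for generic integrable systems \cite{bt} and random-matrix statistics for chaotic ones \cite{bgs}. Harmonic oscillators are a classic exception. Their levels are governed by a single ladder $r\nu$ mod $1$, whose statistics converge only after averaging and are then described by a random planar lattice \cite{osc}.

Among driven systems, the central model is the kicked rotor. For irrational $\hbar_{\mathrm s}=\hbar/(2\pi)$, its quasienergy (QE) states are typically localized in momentum \cite{fgp}, and Poisson statistics is seen numerically \cite{ff}. Localization was proved for weak kicks and most parameters by Bourgain \cite{bou}, and recently at all couplings, for almost all parameters in a nearest-neighbor version of the model, by Shi and Wen \cite{sw}. For rational $\hbar_{\mathrm s}$, the usual rotor has a band spectrum \cite{izr,gua}.

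Cold-atom experiments \cite{exp} realize a kicked particle, which is a family of rotors labeled by a conserved quasimomentum $\beta$ \cite{wgf}. Dana \cite{dana} found that for $\hbar_{\mathrm s}=l/q$ the QE spectrum at fixed $\beta$ is a superposition of $q$ ladders with a common spacing, and proposed this as a new kind of non-Poisson regularity. For irrational $\beta$ and $q>1$, his argument rests on a numerically observed shrinking of bands. It does not locate the ladders relative to one another, and so it neither excludes their coincidence nor gives a spacing distribution. The closest rigorous results concern reducibility of cocycles in compact groups \cite{kri} and localization of nearest-neighbor electric quantum walks \cite{cw}. They do not address these two questions.

In this paper, we answer both. The Hamiltonian is
\begin{equation}
\hat H=\frac{\hat p^2}{2}+kV(\hat x)\sum_{\tau=-\infty}^{\infty}\delta(t-\tau),\qquad \hbar=\frac{2\pi l}{q},
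\end{equation}
where $l,q$ are coprime positive integers and $V(x)=\sum_mV_me^{imx}$ is real and analytic. Put $\nu=l(\beta+q/2)$. As a preparation, we prove the following form of the ladder picture.

\medskip\noindent
\textbf{(A)} \emph{For every $k$ and almost every $\beta$, there is an orthonormal basis of QE states $e^{irqx}\psi_c(x)$, $r\in\mathbb Z$, $0\le c<q$, with smooth $\psi_c$ and QEs $\omega_c+2\pi r\nu$.}
\medskip

Our main results, (B) and (C), hold whenever $V_1\ne0$ and $k$ lies outside a set $\mathcal K=\mathcal K(V,\hbar)$ of \emph{at most $q(q-1)$ values}. If $V$ is a trigonometric polynomial, such as $\cos x$, or if $q$ is prime, \emph{$\mathcal K$ contains no nonzero $k$}.

\medskip\noindent
\textbf{(B)} \emph{For almost every $\beta$, the $q+1$ numbers $1$, $\beta$, and $(\omega_c-\omega_0)/(2\pi)$, $1\le c<q$, are linearly independent over $\mathbb Q$. In particular, all QE levels are nondegenerate.}
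\medskip

To define level statistics we use the usual finite model \cite{izr}, the unitary matrix $U_N$ obtained by keeping the momentum indices $0\le n<N$ and applying the kick on the grid $x=2\pi j/N$. Fix finitely many bounded intervals $I_i$ and integers $\ell_i\ge 0$. Let $\mathcal P_N(\beta)$ be the fraction of $\omega_*\in[0,2\pi)$ for which each window $\omega_*+2\pi I_i/N$ contains exactly $\ell_i$ QEs of $U_N$. Next, let $\Lambda$ be a Haar-random planar lattice of unit covolume, and let $\mathcal L_0,\dots,\mathcal L_{q-1}$ be independent, uniformly random translates of it. Let $\mathcal P_\infty$ be the probability that each rectangle $[0,1)\times (I_i/q)$ contains $\ell_i$ points of these translates in total.

\medskip\noindent
\textbf{(C)} \emph{One has}
\begin{equation}
\lim_{N\to\infty}\int\mathcal P_N(\beta)\rho(\beta)\,d\beta=\mathcal P_\infty,\qquad
\lim_{N'\to\infty}\frac1{\ln N'}\sum_{N\le N'}\frac{\mathcal P_N(\beta)}{N}=\mathcal P_\infty ,
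\label{C}
\end{equation}
\emph{the first for every probability density $\rho$ and the second for almost every $\beta$. The correspondingly averaged distributions of spacings, in units of $2\pi/N$, converge to a law $P_q$ whose density at zero and tail are}
\begin{equation}
P_q(0)=1-\frac{1-6/\pi^2}{q},\qquad
\mathrm{Prob}(\text{spacing}>s)\sim\frac{12q}{\pi^2(q+1)(q+2)}\,\frac1{s^2}\quad(s\to\infty).
\label{law}
\end{equation}
\emph{As $q\to\infty$, $P_q$ tends to the Poisson law $e^{-s}$.}
\medskip

Thus the entire local statistics, and not only the ladder spacing, is independent of $k$ and $V$. The limit process was found by Dettmann, Marklof, and Str\"ombergsson \cite{dms} for hitting times of integrable flows, under a rational-independence hypothesis. The difficulty here is to prove that hypothesis, since the $\omega_c$ are not explicit and are defined only almost everywhere. We do so by continuing them to complex $\beta$, where they are given by a convergent power series for any $k$.

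We begin with notation. Take $V_0=0$ and drop the factor $e^{-i\hbar\beta^2/2}$ from the one-period evolution operator; both steps shift all QEs equally. On Fourier coefficients $u\in\ell^2(\mathbb Z)$, this operator is
\begin{equation}
U=dK,\qquad K=e^{-i\kappa V(\hat x)},\qquad (du)_n=d_nu_n,\qquad d_n=\lambda^ne^{-i\hbar n^2/2},
\end{equation}
with $\kappa=k/\hbar$, $\lambda=e^{i\alpha}$, and $\alpha=-\hbar\beta$. Analyticity gives $|K_{nn'}|\le Ce^{-h_0|n-n'|}$ for some $h_0>0$; $C$ will denote various constants. Let $S=e^{i\hat x}$, $T=S^q$, $\zeta=e^{-i\hbar}$, and $\zeta^{1/2}=e^{-i\hbar/2}$. Then
\begin{equation}
S^{-j}U(\lambda)S^j=d_j\,U(\lambda\zeta^j),\qquad UT=QTU,\qquad Q=d_q=e^{-2\pi i\nu}.
\label{cov}
\end{equation}
The second relation is the ladder symmetry of Ref.~\cite{dana}. We write $P_I$ for the projector on $n\in I$, $P_+$ and $P_-$ for those on $n\ge0$ and $n<0$, and $U_I$, $K_I$ for the compressions to $I$. We also use the Wiener--Hopf factorization $K=A^{-1}B=BA^{-1}$, where
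\begin{equation}
A=\exp\Big(i\kappa\sum_{m>0}V_{-m}S^{-m}\Big)=\sum_{m\ge0}a_mS^{-m},\qquad
B=\exp\Big(-i\kappa\sum_{m>0}V_mS^m\Big)=\sum_{m\ge0}b_mS^m .
\end{equation}
Since $A^{\pm1}$ and $B^{\pm1}$ are triangular, the compressions of $A$, $B$, and $K$ to any half-line are invertible.

We now prove (A), in three steps, assuming throughout that $\nu$ is irrational. First, we exclude ballistic motion. In the representation $u\mapsto(\sum_ru_{qr+c}e^{ir\theta})_c$, operators commuting with $T$ are $q\times q$ matrix functions of $\theta$. Conjugation by $U$ rotates $\theta$ by $2\pi\nu$ and conjugates by a unitary matrix function. By the mean ergodic theorem, the uniformly bounded operators
\begin{equation}
v_\tau=\frac{U^{-\tau}\hat nU^\tau-\hat n}{\tau}=-\frac\kappa\tau\sum_{j=0}^{\tau-1}U^{-j}V'(\hat x)U^j
\end{equation}
converge in $L^2(d\theta)$, and hence strongly, to a Hermitian matrix function $v$, known as the degree of the cocycle \cite{fra,kri}. The eigenvalues of $v(\theta)$ are invariant under the rotation and therefore constant. They sum to zero because $V'$ has zero mean.

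To see that $v=0$ for almost every $\alpha$, we apply Herman's subharmonicity idea \cite{her} to the variable $\lambda$. Let $I=[-L,L)$, $J=[0,L)$, and consider the contraction $W=P_JU_I^\tau P_J+1-P_J$. Among the $L$-element subsets of $I$, the set $J$ alone has the largest sum. By the Cauchy--Binet formula, $\det W$ is therefore a Laurent polynomial in $\lambda$ whose top coefficient has modulus $|\det K_J|^\tau$. The strong Szeg\H o theorem \cite{bs} gives $\det K_J\to\exp(-\kappa^2\sum_{m>0}m|V_m|^2)>0$. Jensen's formula then yields $\int_0^{2\pi}\ln|\det W|\,d\alpha\ge-C\tau$ for large $L$. Since $|\det W|\le1$, Fatou's lemma implies
\begin{equation}
\liminf_{\tau\to\infty}\ \liminf_{L\to\infty}\ \frac1\tau\ln\frac1{|\det W|}<\infty\quad\text{for almost every }\alpha .
\label{fatou}
\end{equation}
Suppose that $v\ne0$, and let $-v_*<0$ be its lowest eigenvalue. A measurable field of unit eigenvectors defines a state $\phi$ with $v\phi=-v_*\phi$ and orthonormal translates $T^r\phi$. For finitely supported $\phi'$ we have $\|(\hat n/\tau+v_*)U^\tau\phi'\|\to\|(v+v_*)\phi'\|$. Taking $\phi'$ close to $\phi$, we see that the weight of $U^\tau\phi$ on $n\ge-v_*\tau/2$ tends to zero. So for each $\epsilon>0$ there is $r_0$ such that, for large $\tau$,
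\[
\lim_{L\to\infty}\|WT^r\phi\|=\|(P_+U^\tau P_++P_-)T^r\phi\|\le\epsilon,\qquad r_0\le r\le v_*\tau/(2q).
\]
As $W$ is a contraction, Hadamard's inequality gives $|\det W|\le\prod_r\|WT^r\phi\|$. The left side of (\ref{fatou}) is thus at least $v_*\ln(1/\epsilon)/(2q)$ for every $\epsilon$, so it is infinite. Hence $v=0$ almost everywhere.

Second, we show that $v=0$ produces many barriers. We have $\|v_{\tau j}(\theta)\|\le j^{-1}\sum_{i=0}^{j-1}\|v_\tau(\theta+2\pi i\tau\nu)\|$, and by Weyl's theorem the right side tends uniformly to the mean of $\|v_\tau(\theta)\|$. Thus $\|v_{\tau_0}\|<1/20$ in operator norm for some $\tau_0$. The derivative of $e^{h\hat n}U^{\tau_0}e^{-h\hat n}$ at $h=0$ is $\tau_0U^{\tau_0}v_{\tau_0}$. We can therefore fix $0<h<h_0/2$ with $\|e^{\pm h\hat n}U^{\tau_0}e^{\mp h\hat n}\|\le e^{h\tau_0/20}$. The Neumann series gives
\begin{equation}
|(U-w)^{-1}_{nn'}|\le Ce^{-h|n-n'|},\qquad |w|=e^{h/10}.
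\label{res}
\end{equation}
For $I=qr+[-L,L)$, let $D_I(w)=\det(U_I-w)$ and $\|D_I\|=\max_{|w|=1}|D_I(w)|$. Call $I$ \emph{opaque} at $z$, where $|z|=1$, if $|D_I(z)|\ge\|D_I\|/2$. By Bernstein's inequality, this holds on an arc of length $1/(2L)$. By (\ref{cov}), increasing $r$ by one multiplies the arc by $Q$. For almost every $\nu$, $R$ consecutive multiples of $\nu$ leave gaps $O(R^{-3/4})$ mod $1$. Hence, for large $L$ and \emph{every} $z$, any $L^2$ consecutive integers include the center of an opaque interval.

Let $Uu=zu$ with $|z|=1$, $u\ne0$, and $|u_n|\le1+|n|$. Let $I$ be opaque at $z$, with center in $[-9L^2,9L^2]$, and let $\delta(n)$ be the distance from $n$ to the nearer end of $I$. Put $f=P_IU(1-P_I)u$ and $g(w)=(U_I-w)^{-1}f$, so that $g(z)=-P_Iu$. On $|w|=e^{h/10}$ we have $\|g\|\le CL^2$, and the entries of
\[
(U-w)g=f+(1-P_I)Ug
\]
are at most $CL^2e^{-h_0\delta(n)}$. By (\ref{res}), $|g_n(w)|\le CL^2e^{-h\delta(n)}$. On the same circle $|D_I(w)|\le e^{hL/5}\|D_I\|$. The maximum principle for the polynomial $D_Ig_n$ now gives $|u_n|\le CL^2e^{hL/5-hL/2}\le e^{-hL/4}$ on the middle half of $I$, for large $L$. If $n_1<n_2$ are two such centers, the piece $u'=P_{[n_1,n_2)}u$ therefore satisfies
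\begin{equation}
\|(U-z)u'\|=\|[U,P_{[n_1,n_2)}]u\|\le Ce^{-hL/4}.
\label{cut}
\end{equation}

Third, we eliminate double resonances by varying the frequency, as in Refs.~\cite{bg,sw}. Let $J_0=[-2L^2,2L^2]$ and $J_1=[3L^2,9L^2]$. Call $\alpha$ resonant if, for some $|z|=1$, there are unit vectors $\phi_0,\phi_1$ supported in $J_0,J_1$ with $\|(U-z)\phi_i\|\le e^{-\sqrt L}$. Consider the map $\mathcal M:X\mapsto U_{J_1}XU_{J_0}^\dagger$ on $J_1\times J_0$ matrices with the Hilbert--Schmidt norm. At a resonance, $X=\phi_1\phi_0^\dagger$ obeys $\|(1-\mathcal M)X\|\le2e^{-\sqrt L}$.

The map $\mathcal M$ depends on $\lambda$ only through a factor $\lambda^{n-n'}$ in the entry $(\mathcal MX)_{nn'}$, and $n>n'$. It thus extends holomorphically to $|\lambda|<1$, with norm at most $|\lambda|$. For unit $X$, the function $\langle X,(1-\mathcal M)^{-1}X\rangle$ has positive real part and equals $1$ at $\lambda=0$. By Kolmogorov's weak-type inequality \cite{hp}, its boundary modulus exceeds $y$ on a set of measure at most $C/y$. By polarization, the same holds for each matrix element of $(1-\mathcal M)^{-1}$. The dimension is $O(L^4)$, so the resonant $\alpha\in[0,2\pi)$ have measure $O(L^{12}e^{-\sqrt L})$. The interval $-J_1$ is treated likewise, using $\bar\lambda$. By the Borel--Cantelli lemma, almost every $\alpha$ is nonresonant on both sides for all large $L$.

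Now cut $u$ at opaque centers in $\pm[L^2,2L^2]$, $\pm[3L^2,4L^2]$, and $\pm[8L^2,9L^2]$. The central piece has norm bounded below. By (\ref{cut}) and nonresonance, the pieces lying in $\pm J_1$ have norm at most $Ce^{\sqrt L-hL/4}$. Hence $u$ decays exponentially in $\sqrt{|n|}$. A solution $u$ of the assumed kind exists for spectrally almost every $z$, by the generalized eigenfunction expansion \cite{ber}. The spectrum is therefore pure point, with smooth eigenstates. Choose one eigenvalue from each class modulo powers of $Q$, and an orthonormal basis of its eigenspace. By (\ref{cov}), the $T^r$ translates of the chosen vectors form an orthonormal basis of $\ell^2(\mathbb Z)$. Since $T$ is a shift of multiplicity $q$, exactly $q$ vectors were chosen. This proves (A).

We shall need some regularity of $z_c=e^{-i\omega_c}$. The tuples $(\alpha,\{z_c\},\{\psi_c\})$ giving such a basis, with $|\alpha|\le C$ and $\sum_n(1+n^2)|\psi_{c,n}|\le C$, form a compact set, the $\psi_c$ being measured in $\ell^2$. Cover it by finitely many compact pieces of diameter at most $1/2$. For two tuples in one piece,
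\[
(z_c-z_c')\langle\psi_c',\psi_c\rangle=\langle\psi_c',(U-U')\psi_c\rangle=O(\alpha-\alpha').
\]
Thus almost all $\alpha$ are covered by countably many compact sets $\mathcal E$, on each of which $\nu$ is irrational, the $\omega_c$ are Lipschitz, and the $\psi_c$ obey a common bound as above.

Let us turn to (B). The approach is inspired by work on complex rotation numbers and on quasianalytic dependence of invariant curves on the frequency \cite{cplx}. For $0<|\lambda|<1$, let $\Sigma(\lambda)$ be the set of $z\ne0$ for which $Ku=zd^{-1}u$ has a nonzero solution $u\in\ell^2$. By (\ref{cov}), $\Sigma(\lambda)=d_j\Sigma(\lambda\zeta^j)=Q\Sigma(\lambda)$. With $u=(P_-+dP_+)g$, the equation becomes
\[
\big[(KP_--zP_+)+(KdP_+-zd^{-1}P_-)\big]g=0,\qquad g\in\ell^2 .
\]
The first operator is block triangular and invertible, and the second is trace class. So $\Sigma(\lambda)$ is the zero set of a Fredholm determinant $\Delta(z,\lambda)$, holomorphic for $z\ne0$, $|\lambda|<1$.

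For small $\lambda$, this set is easily found. By the symmetry, it suffices to consider $|\lambda|^{1/2}\le|z|\le|\lambda|^{-1/2}$. With $u=A\phi$, the equation is $zA\phi=dB\phi$, that is,
\begin{equation}
(A\phi)_n=\frac{d_n}{z}(B\phi)_n\ \ (n>0),\qquad
(B\phi)_n=\frac z{d_n}(A\phi)_n\ \ (n<0),\qquad
z(A\phi)_0=(B\phi)_0 .
\label{rows}
\end{equation}
In the first two equations, the left sides are the invertible half-line compressions and the right sides have norm $O(|\lambda|^{1/2})\|\phi\|$. They determine $\phi$ from $\phi_0$, which we may set to $1$, and the third equation becomes $z=1+O(|\lambda|^{1/2})$. Near $(z,\lambda)=(1,0)$ everything is holomorphic, and the implicit function theorem gives exactly one solution $z=Z(\lambda)$. Hence, for small $\lambda$,
\begin{equation}
\Sigma(\lambda)=\{d_nZ(\lambda\zeta^n):n\in\mathbb Z\},\qquad
Z(\lambda)=1+2i\kappa^2|V_1|^2\sin(\hbar/2)\,\lambda+O(\lambda^2).
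\label{small}
\end{equation}
The linear term follows from $\phi_1=d_1b_1+O(\lambda^2)$ and $\phi_{-1}=a_1/d_{-1}+O(\lambda^2)$.

In particular, $\Delta\not\equiv0$. Near any $\lambda_1\ne0$, divide $\Delta$ by the highest possible power of $\lambda-\lambda_1$, and choose an annulus with zero-free boundary that contains a fundamental annulus of $z\mapsto Qz$ in its interior. The zeros in it are the roots of a Weierstrass polynomial, and all other zeros are their $Q^r$ multiples. It follows that, outside a discrete subset $\mathcal D$ of the punctured disk, the points of $\Sigma(\lambda)$ continue holomorphically along any path without colliding. By (\ref{small}), \emph{$\Sigma(\lambda)$ has exactly $q$ classes modulo powers of $Q$ for every $\lambda\notin\mathcal D$.}

Next, we connect these complex ladders to the real ones. Let $\alpha_0\in\mathcal E$ and $\lambda=e^{i\alpha_0-\epsilon}$, with $\epsilon$ small and $\mathrm{Re}\,\epsilon>0$. We claim that every $z\in\Sigma(\lambda)$ has the form
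\begin{equation}
z=z_c(\alpha_0)\,Q(\lambda)^r\,[1+O(\epsilon)]
\label{near}
\end{equation}
for some $c$ and $r$, uniformly on $\mathcal E$. Multiplying by a power of $Q$, we may assume $|z|=1+O(\epsilon)$. Let $\Psi$ be the unitary operator sending $|qr+c\rangle$ to $T^r\psi_c$ at $\alpha_0$. Then $U(e^{i\alpha_0})=\Psi\hat z\Psi^\dagger$, where $\hat z$ is diagonal with entries $\hat z_{qr+c}=z_c(\alpha_0)Q(e^{i\alpha_0})^r$. Introduce the bounded weights $\mu_n=(1+|e^{\epsilon n}|)^{-1}$ and $\mu_n'=e^{\epsilon n}\mu_n$. For $g=\Psi^\dagger u$, the eigenvalue equation reads $\mu\Psi\hat zg=z\mu'\Psi g$. Both weights are Lipschitz in $n$ with constant $O(\epsilon)$, so their commutators with $\Psi$ are $O(\epsilon)$ by the Schur test. Thus $\|(\mu\hat z-z\mu')g\|\le C|\epsilon|\,\|g\|$. This operator is diagonal, so for some $n$
\[
|\hat z_n-ze^{\epsilon n}|\le C|\epsilon|\,(1+|e^{\epsilon n}|).
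\]
This forces $|e^{\epsilon n}|\le2$ and proves (\ref{near}).

Suppose now that (B) fails. There are only countably many possible relations. After clearing denominators and shrinking some $\mathcal E$ to a compact set of positive measure, we have
\begin{equation}
\prod_cz_c^{M_c}=Q^{M'}\ \text{ on }\mathcal E,\qquad \sum_cM_c=0,\qquad (M_c)\ne0,
\label{rel}
\end{equation}
with fixed integers $M_c,M'$. We may also assume that the pattern of coincidences among the ladders is constant on $\mathcal E$. Keep one index $c$ for each distinct ladder. Write $\alpha=\alpha'+i\delta$ and let
\[
\Omega=\{\alpha'+i\delta:\ \min\mathcal E<\alpha'<\max\mathcal E,\ \ \mathrm{dist}(\alpha',\mathcal E)<\delta<\delta_0\}.
\]
Extend the $\omega_c$ to Lipschitz functions on $\mathbb R$. By (\ref{near}), for $\alpha\in\Omega$ each point of $\Sigma$ equals some $z_c(\alpha')Q^r$ up to a relative error $C_1\delta$.

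These approximate positions are much farther apart than $\delta$. Namely, $|z_cQ^r/z_{c'}-1|/\delta\to\infty$ as $\delta\to0$ in $\Omega$, uniformly over kept indices with $(c,r)\ne(c',0)$. For large $|r|$ this follows from $|Q|=e^{-q\delta}$. For bounded $r$ it follows because the numerator is continuous and nonzero on the compact set $\mathcal E$. Choose $\delta_0$ small accordingly, and then shrink $\mathcal E$ to diameter less than $\delta_0$, keeping positive measure. The clusters
\[
\Sigma_c(\alpha)=\{z\in\Sigma(e^{i\alpha}):|z-z_c(\alpha')|<2C_1\delta\}
\]
are then disjoint, stay away from the boundaries of their disks, and together contain exactly one point of each class. On the connected set $\Omega$, with the preimage of $\mathcal D$ removed, each cluster has constant size. Its symmetric functions are holomorphic and bounded there, so they extend to $\Omega$.

The set $\Omega$ is a Jordan domain whose rectifiable boundary contains $\mathcal E$. By the Riesz--Privalov uniqueness theorem \cite{hp}, a bounded holomorphic function on $\Omega$ that tends to zero at all points of $\mathcal E$ vanishes identically. If a cluster had two or more points, the product of their differences over ordered pairs would be a nonzero function of this kind. So each cluster has at most one point. Since there are $q$ classes, all $q$ ladders are distinct, and $\Sigma_c=\{w_c(\alpha)\}$ with $w_c$ holomorphic and tending to $z_c$ on $\mathcal E$.

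By the same uniqueness theorem, the $w_c$ satisfy (\ref{rel}) throughout $\Omega$. Continue them to small $\lambda$ along a path avoiding $\mathcal D$. They become the functions (\ref{small}), with $n$ running through a complete set of residues mod $q$. After relabeling, $\prod_cZ(\lambda\zeta^c)^{M_c}$ is then a monomial in $\lambda$. Since $Z(0)=1$,
\begin{equation}
\prod_{c=0}^{q-1}Z(\lambda\zeta^c)^{M_c}\equiv1 .
\label{id}
\end{equation}
Define $\mathcal K$ as the set of $k$ for which (\ref{id}) holds with some nonzero integer vector $(M_c)$ of zero sum. We have proved (B) for $k\notin\mathcal K$.

It remains to bound $\mathcal K$, which is empty for $q=1$. Let $q\ge2$. Taking logarithms, (\ref{id}) says that the coefficient of $\lambda^j$ in $\ln Z$ vanishes whenever $\sum_cM_c\zeta^{cj}\ne0$. As $\zeta$ is a primitive $q$th root of unity, this sum is nonzero for some $1\le j<q$. For prime $q$ it is nonzero at $j=1$, by irreducibility of the cyclotomic polynomial, and (\ref{small}) forces $k=0$.

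For general $q$, we embed (\ref{rows}) in the family
\begin{equation}
z\sum_{m\ge0}a_m\eta^{(n+m)_-}\phi_{n+m}=d_n\sum_{m\ge0}b_m\eta^{(n-m)_+}\phi_{n-m},\qquad \phi_0=a_0=b_0=1,
\label{fam}
\end{equation}
where $n_\pm=\max(\pm n,0)$. Our problem is $\eta=1$. Arrange the rows as in (\ref{rows}) and expand in $\lambda$. At order $j$, the rows $n>0$ and $n<0$ are two unitriangular systems, whose right sides are known from lower orders and vanish for $|n|>j$. Row $0$ then gives $z$. There is thus a unique formal solution with finitely supported coefficients and $z=Z(\lambda;a_m,b_m,\eta)=1+O(\lambda)$. Its order-$j$ part is a polynomial in $\eta,a_1,b_1,\dots,a_j,b_j$ with coefficients in $\mathbb Z[\zeta^{1/2}]$. The substitution $\phi_n\to\epsilon^{n_+}\epsilon'^{\,n_-}\phi_n$ shows that
\begin{equation}
Z(\epsilon\epsilon'\lambda;a_m,b_m,\eta)=Z(\lambda;\epsilon^ma_m,\epsilon'^{\,m}b_m,\epsilon\epsilon'\eta).
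\label{scale}
\end{equation}

Consider the special case $\eta=0$, $A=e^{aS^{-1}}$, $B=e^{bS}$. By (\ref{scale}), $Z$ is then a series $Y(t)$ in $t=ab\lambda$ alone. Let $f_j$ and $e_j$ be the parts $n\ge0$ and $n\le0$ of the solution $\phi$ at $\lambda\zeta^j$, translated by $j$ sites, and put $y_j=d_jY(t\zeta^j)$. Both vectors equal $1$ at $n=j$, and
\begin{equation}
y_jAf_j=dBe_j .
\label{fac}
\end{equation}
We also have a uniqueness property: if $d_jAf=dBe$ for formal Laurent series $f$ and $e$ supported on $n\ge j$ and $n<j$, then $f=e=0$. Indeed, the rows $n<j$ make $e$ of higher order in $\lambda$ than $f$, while the rows $n\ge j$ make the order of $f$ at least that of $e$.

Differentiate (\ref{fac}) in $b$, and use the equations for $j+1$ and $j$ to remove the entries $n\ge j$ of $\partial_be_j+Se_j$. Likewise differentiate in $a$, and use the equation for $j-1$ to remove the entry $j-1$ of $\partial_ae_j$. Uniqueness gives
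\[
\partial_b(y_jf_j)=y_{j+1}f_{j+1}+(\partial_by_j)f_j,\qquad
\partial_a(y_jf_j)+y_jS^{-1}f_j=y_jf_{j-1},
\]
where the last coefficient in each equation is fixed by the lowest entry. With $g_j=(f_j)_{j+1}$, the next entries read $\partial_bg_j=y_{j+1}/y_j$ and $\partial_a\ln y_j=g_{j-1}-g_j$. Therefore
\begin{equation}
\partial_a\partial_b\ln y_j=\frac{y_j}{y_{j-1}}-\frac{y_{j+1}}{y_j}.
\label{toda}
\end{equation}
This is the Toda equation. It arises here from a triangular factorization in the standard way, as it does in the theory of Hurwitz numbers \cite{toda}. Write $\ln Y=\sum_jF_jt^j$ and $G(t)=tY(t\zeta^{1/2})/Y(t\zeta^{-1/2})=\sum_jG_jt^j$. Equation (\ref{toda}) at $j=0$ becomes $(t\partial_t)^2\ln Y=G(t\zeta^{-1/2})-G(t\zeta^{1/2})$, whence
\begin{equation}
F_j=\frac{2i\sin(j\hbar/2)}{j^2}G_j,\qquad
G(t)=t\exp\sum_{j\ge1}\frac{4\sin^2(j\hbar/2)}{j^2}G_jt^j .
\end{equation}
Since $G_1=1$ and $\sin(\hbar/2)\ne0$, induction gives $G_j>0$ for all $j\ge1$. Thus $F_j\ne0$ for $1\le j<q$, and \emph{$Y$ satisfies no identity (\ref{id}).}

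Return to a general $V$ and put $\epsilon=\epsilon'=1/\kappa$ in (\ref{scale}). As $\kappa\to\infty$, we have $\kappa^{-m}a_m\to(iV_{-1})^m/m!$ and $\kappa^{-m}b_m\to(-iV_1)^m/m!$. The coefficient of $\lambda^j$ in $\ln Z$, for $1\le j<q$, is therefore a polynomial in $\kappa$ with leading term $F_j|V_1|^{2j}\kappa^{2j}$. Each element of $\mathcal K$ gives a zero of one of these polynomials, so $|\mathcal K|\le\sum_{j<q}2j=q(q-1)$.

If $V$ is a trigonometric polynomial, the series $Y$ can be reached at \emph{fixed} $\kappa\ne0$, by taking $\epsilon$ small in the $p$-adic sense. Write $A=\exp\sum_m\gamma_mS^{-m}$ and $B=\exp\sum_m\gamma_m'S^m$, with finite sums and $\gamma_1\gamma_1'\ne0$, and suppose that (\ref{id}) holds. Coefficient by coefficient, this is a system of polynomial equations over $\overline{\mathbb Q}$ for the $\gamma_m,\gamma_m'$. By the Nullstellensatz, it also has an algebraic solution with $\gamma_1\gamma_1'\ne0$, which we use from now on. Take a large prime $p\equiv1$ mod $2q$ and extend the $p$-adic valuation to $\overline{\mathbb Q}$. All $\gamma_m,\gamma_m'$ are then integral, and $\gamma_1\gamma_1'$ is a unit.

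Put $\epsilon=\epsilon'=(p!)^{1/p}$ in (\ref{scale}). The rescaled $A$ and $B$ are products of series with coefficients $\gamma_m^r\epsilon^{mr}/r!$ and $\gamma_m'^{\,r}\epsilon^{mr}/r!$. For $m\ge2$ and $r\ge1$, the valuation of $\epsilon^{mr}/r!$ is at least $2r/p-r/(p-1)>0$. For $m=1$ and $r<p^2$, it equals $r/p-\lfloor r/p\rfloor$. This is positive unless $r=pj$, in which case $(p!)^j/(pj)!\equiv1/j!$ mod $p$. Modulo the maximal ideal, and below degree $p^2$, the rescaled data are thus
\[
A\equiv\exp(\gamma_1^pS^{-p}),\qquad B\equiv\exp(\gamma_1'^{\,p}S^p),\qquad \eta\equiv0 .
\]
The system (\ref{fam}) now closes on the sublattice $p\mathbb Z$, where $d_{pn}(\lambda)=d_n(\lambda^p)$. Since the recursion has integral coefficients, $Z(\epsilon^2\lambda)\equiv Y\big((\gamma_1\gamma_1'\lambda)^p\big)$ below order $\lambda^{p^2}$. As $\zeta^p=\zeta$, (\ref{id}) implies that all coefficients of $\prod_cY(t\zeta^c)^{M_c}-1$ below order $t^p$ lie in the maximal ideal. But this series has a nonzero coefficient, a fixed algebraic number, which is a unit for all large $p$. This contradiction shows that $\mathcal K\subset\{0\}$ and completes the proof of (B).

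We can now derive the level statistics. Fix $\beta$ as in (A). The kick in $U_N$ has matrix elements $\sum_jK_{n,n'+jN}$. For $\sqrt N\le qr\le N-\sqrt N$, the restrictions of $T^r\psi_c$ to $[0,N)$ are therefore orthonormal eigenvectors of $U_N$, up to errors smaller than any power of $N$. By the spectral theorem, the $N^{-2}$-neighborhood of any $j$ of the corresponding levels contains at least $j$ QEs of $U_N$. Hall's marriage theorem pairs these levels with distinct QEs within distance $N^{-2}$, and leaves $O(\sqrt N)$ QEs unpaired. Hence $\mathcal P_N$ changes by $O(N^{-1/2})$ if we replace the spectrum of $U_N$ by
\begin{equation}
\omega_c+2\pi r\nu,\qquad 0\le c<q,\quad 0\le r<R=\lfloor N/q\rfloor,
\label{lad}
\end{equation}
and the scale $N$ by $qR$.

Let $\mathcal X$ be the space of $q$-tuples of translates of a common unit-covolume lattice, with its Haar probability measure. With $\xi_c=\omega_c/(2\pi)$, define $\mathcal L(\nu,R)\in\mathcal X$ by
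\[
\mathcal L_c=\{(r/R,\ R(\xi_c+r\nu+j)):\ r,j\in\mathbb Z\}.
\]
For a tuple with underlying lattice $\Lambda$, let $\Phi$ be the area of the set of $w\in\mathbb R^2/\Lambda$ such that each rectangle $w+[0,1)\times(I_i/q)$ contains $\ell_i$ points in total. The function $\Phi$ is bounded, is continuous by dominated convergence, and is invariant under common translations. Its Haar average is $\mathcal P_\infty$. Using the fundamental domain $(-1/R,0]\times[0,R)$, we see that $\Phi(\mathcal L(\nu,R))$ is exactly the counting fraction for the levels (\ref{lad}). So $\mathcal P_N=\Phi(\mathcal L(\nu,R))+o(1)$.

We use two equidistribution theorems. Suppose that the $\xi_c(\nu)$ are $C^1$ on a compact interval and that
\begin{equation}
\sum_cM_c\xi_c(\nu)\notin\mathbb Q+\mathbb Q\nu\quad\text{for almost every $\nu$ and every nonzero }(M_c)\in\mathbb Z^q .
\label{gen}
\end{equation}
If $\nu$ is random with any density, then $\mathcal L(\nu,R)$ converges in law to Haar measure as $R\to\infty$ (Theorem 3 of Ref.~\cite{dms}, in dimension two). Moreover, for almost every fixed $\nu$, the curve $R\mapsto\mathcal L(\nu,R)$ is equidistributed in $\mathcal X$ with respect to $dR/R$ \cite{zhang}.

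A Lipschitz function agrees with a $C^1$ function outside a set of arbitrarily small measure. Almost all $\nu$ are therefore covered by countably many disjoint compact sets on which our $\xi_c$ are restrictions of $C^1$ functions $\tilde\xi_c$. Fix one such set and a smooth function $g$ vanishing exactly on it. By (B) and Fubini's theorem, the functions $\tilde\xi_c+\epsilon+\epsilon_cg$ satisfy (\ref{gen}) for almost every choice of the constants $\epsilon,\epsilon_c$. On the chosen set, this modification does not change $\Phi$. Applying the two theorems on each set and summing gives (\ref{C}). In the second limit, rounding $R$ to an integer is harmless, since it changes $\ln R$ by $O(1/R)$.

To obtain the spacing law, consider the fraction of positions at which a window of length $s$ is empty. It equals $N^{-1}\sum_j(s_j-s)_+$, where $s_j$ are the normalized spacings. Its averages converge to
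\[
E_q(s)=\big\langle(1-a_\Lambda)^q\big\rangle_\Lambda ,
\]
where $a_\Lambda$ is the area of the image of $[0,1]\times[0,\sigma]$ in $\mathbb R^2/\Lambda$ and $\sigma=s/q$. These functions are convex in $s$, so the spacing distributions converge weakly to $P_q=E_q''$. We evaluate $E_q$ with Siegel's formula \cite{sie}, by which primitive lattice vectors have mean density $6/\pi^2$.

For $\sigma\le1/2$, any two vectors in $(-1,1)\times(-\sigma,\sigma)$ have determinant of modulus less than $1$. This box thus contains at most one primitive pair $\pm\mathbf b$. If it contains one, $a_\Lambda=\sigma-(1-|\mathrm b_1|)(\sigma-|\mathrm b_2|)$; otherwise $a_\Lambda=\sigma$. Integration over $\mathbf b$ gives the exact formula
\begin{equation}
E_q(s)=(1-\sigma)^q+\frac{12}{\pi^2}\sum_{j=1}^q\binom qj\frac{\sigma^{j+1}(1-\sigma)^{q-j}}{(j+1)^2},\qquad \sigma=\frac sq\le\frac12 .
\end{equation}
This yields $P_q(0)$ in (\ref{law}). The sum is $O(s/q)$, so $E_q(s)\to e^{-s}$ as $q\to\infty$.

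For large $\sigma$, invariance of Haar measure lets us replace the rectangle by a square of side $\sqrt\sigma$. Let $\mathbf b$ be a shortest vector of $\Lambda$. The lattice lies on lines parallel to $\mathbf b$, a distance $1/|\mathbf b|$ apart, and the width of the square across them is $\sqrt\sigma\|\mathbf b\|_1/|\mathbf b|$. Chords of the square parallel to $\mathbf b$ have length at least $|\mathbf b|$, except within distance $|\mathbf b|/2$ of the two extreme corners. Therefore
\[
\big(1-\sqrt\sigma\|\mathbf b\|_1\big)_+\le1-a_\Lambda\le\big(1-\sqrt\sigma\|\mathbf b\|_1+|\mathbf b|^2\big)_+ .
\]
Since $|\mathbf b|^2\le2/\sqrt3$, only $|\mathbf b|\le3/\sqrt\sigma$ contributes, and so short a primitive vector is unique up to sign. Thus
\begin{equation}
E_q(s)\sim\frac3{\pi^2}\int\big(1-\sqrt\sigma\|\mathbf b\|_1\big)_+^q\,d^2\mathbf b=\frac{12q}{\pi^2(q+1)(q+2)\,s}.
\end{equation}
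Convexity allows this asymptotic relation to be differentiated once. This gives the tail in (\ref{law}) and completes the proof of (C).

Result (B) also sharpens the quantum-dynamical manifestations described in Ref.~\cite{dana}. By (A), any wavepacket evolves after $\tau$ kicks into a sum of $q$ traveling-wave components,
\begin{equation}
U^\tau\phi(x)=\sum_{c=0}^{q-1}e^{-i\omega_c\tau}\psi_c(x)\,\chi_c(qx-2\pi\nu\tau),
\end{equation}
with fixed $2\pi$-periodic profiles $\chi_c$. By (B) and Weyl's theorem, the common displacement $2\pi\nu\tau$ and the $q-1$ relative phases are jointly equidistributed on a $q$-dimensional torus. The components therefore never lock in phase. In addition, the frequencies available to expectation values form exactly $q(q-1)+1$ pairwise disjoint ladders, namely $\omega_c-\omega_{c'}+2\pi r\nu$ for $c\ne c'$ and the central ladder $2\pi r\nu$.

To summarize, for the standard potential, any nonzero kick makes the $q$ QE ladders of the resonant kicked particle rationally independent at almost every quasimomentum. This is false for the free particle when $q>1$, since there $\omega_c=\hbar\beta c+\hbar c^2/2$. The independence fixes all local level statistics, giving a family of non-Poisson laws that runs from the harmonic-oscillator law at $q=1$ to the Poisson law as $q\to\infty$. The statements concern almost every $\beta$ and do not decide any individual value. The limit law is, however, the same for every quasimomentum density, no matter how narrow.

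\end{document}
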